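\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,natbib}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cg}{\check g}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title{\bf Confidence regions for reversible Markov chains\\ that have not mixed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Error bars in Markov chain Monte Carlo (MCMC) are usually justified by a central limit theorem together with a consistent estimator of the asymptotic variance. Both can fail when part of the sampler moves slowly, even if the function of interest decorrelates at once. We show that for reversible chains the error bars are correct nevertheless. If the batch means of the function are nearly uncorrelated and satisfy a Lindeberg condition, then the Monte Carlo error is asymptotically normal conditionally on the variance estimate, with that estimate as its variance. No ergodicity, spectral gap or mixing condition is imposed on the chain. With exponential moments, and provided the variance estimate does not collapse, we prove a multivariate Berry--Esseen bound for the studentized mean. It holds uniformly over reversible chains, and its order is optimal up to logarithms. We also show that the moment least squares confidence region of Song and Berg is valid without their ergodicity assumptions. Reversibility cannot be dropped: without it, the coverage can be arbitrarily close to zero.
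\end{abstract}

\section{Introduction}

Suppose that a Markov chain $X_0,X_1,\dots$ with stationary distribution $\pi$ is run for $M$ steps, and that $\mu=\int g\,d\pi\in\R^d$ is estimated by $\hat\mu=M^{-1}\sum_{t<M}g(X_t)$. The accuracy of $\hat\mu$ is commonly reported through the region
\begin{equation}\label{eq:region}
C_\alpha(\hat\Sigma)=\{m\in\R^d:\ M(\hat\mu-m)^\top\hat\Sigma^{-1}(\hat\mu-m)<\chi^2_{1-\alpha,d}\},
\end{equation}
where $\hat\Sigma$ estimates the asymptotic variance matrix $\Sigma$. The standard argument for this region has two steps: $\sqrt M(\hat\mu-\mu)$ converges to $N(0,\Sigma)$, and $\hat\Sigma$ converges to $\Sigma$.

For a fixed ergodic chain both steps are well understood. \citet{kv} proved the central limit theorem (CLT) for reversible chains with finite $\Sigma$. Consistency of batch means and spectral estimators was studied by \citet{jones}, \citet{fj} and \citet{vfj}, and stopping rules by \citet{gw}. \citet{atchade} constructed valid intervals for every fixed ergodic reversible chain with finite positive variance. Reversibility also constrains the shape of the autocovariance sequence. \citet{geyer} used this in his initial sequence estimators, and \citet{bs} in the moment least squares (momentLS) estimator. \citet{sb,sbw} gave multivariate and weighted versions of the latter and proved their consistency for geometrically ergodic chains.

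These limit theorems do not say how long a run must be. Quantitative results do, but they involve the mixing of the whole process: a spectral gap in \citet{lezaud} and \citet{wu}, drift and minorization constants in \citet{pyz}, and weak dependence conditions in the recent bounds for studentized sums of \citet{stud}. In practice, run length is judged from the autocorrelations of the few functions that are reported. \citet{rab} showed that such functions can concentrate long before the chain mixes, and derived Hoeffding-type intervals from function-specific mixing times. Those intervals, like the Chebyshev intervals of \citet{rosenthal}, are conservative.

There is a real obstacle to exact coverage. The autocovariances of $g$ say nothing about those of $gg^\top$. In a hierarchical model a scale parameter may drift over the whole run while $g$ decorrelates in a few steps. Then $\hat\Sigma$ stays random and $\hat\mu$ is not normal, so both steps of the standard argument fail. Martingale theory does not fill the gap. Its mixed normal limit theorems need a nesting or measurability condition on the limiting variance \citep[Chapter~3]{hh}, and Berry--Esseen bounds for self-normalized martingales need the conditional variance to concentrate \citep{fs}.

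In this work we show that for reversible chains the two failures cancel. The main results hold uniformly over reversible chains with a warm start, including reducible and periodic ones.
\begin{enumerate}[itemsep=0pt]
\item If batch means are nearly uncorrelated and satisfy a Lindeberg condition, then $\sqrt M(\hat\mu-\mu)$ is asymptotically $N(0,\hat\Sigma)$ \emph{given} $\hat\Sigma$ (Theorem~\ref{thm:clt}). Unless $\hat\Sigma$ collapses, the region~\eqref{eq:region} has its nominal coverage.
\item If $g$ has exponential moments and its own autocorrelations decay at rate $\delta$, the coverage error is of order $(\delta M)^{-1/2}$ up to logarithms, plus a term for collapse (Theorem~\ref{thm:be} and Corollary~\ref{cor:gap}). The exponent $1/2$ is optimal already for independent draws.
\item The momentLS region of \citet{sb} is valid without Harris ergodicity or geometric ergodicity (Theorem~\ref{thm:mls}).
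\end{enumerate}
Without reversibility, the coverage can be arbitrarily close to zero under the same remaining hypotheses (Proposition~\ref{prop:counter}). To our knowledge these are the first results giving exact coverage for general reversible chains in a regime where $\Sigma$ cannot be estimated.

The reason is that a reversible chain cannot use the noise in $g$ to steer its own future variance. In the terminology of \citet{ocone}, the martingale that approximates $\sum_t\{g(X_t)-\mu\}$ is nearly an Ocone martingale. We prove this with the Fourier operators of \citet{nagaev}. That method normally perturbs an isolated eigenvalue, and here there is none. We use instead that the perturbed operators have sectorial quadratic forms \citep{kato}, so that their powers remain bounded.

Section~\ref{sec:setup} describes the setting and the estimators. Section~\ref{sec:mart} gives the results on martingales, and Section~\ref{sec:main} the guarantees for MCMC. Section~\ref{sec:ex} contains examples and the counterexample. All proofs are in the Supplement that follows.

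\section{Problem setup and variance estimators}\label{sec:setup}

Let $Q$ be the transition kernel and $\nu$ the law of $X_0$. We write $\PP_\nu,\E_\nu$ for the law of the chain, and omit the subscript when $\nu=\pi$. The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$. The standard normal law on $\R^d$ is $\Phi$, and $Z\sim\Phi$. Convex sets are assumed Borel. Our only assumptions on the chain are the following.
\begin{enumerate}[label=(A.\arabic*),itemsep=0pt]
\item\label{A1} (Reversibility) $Q$ is reversible with respect to $\pi$.
\item\label{A2} (Warm start) $\nu\le D\pi$ for a constant $D\ge1$.
\end{enumerate}
Thus $\PP_\nu\le D\PP$. For $g\in L^2(\pi)$ put $\cg=g-\mu$. By the spectral theorem, $\gamma(k)=\E\,\cg(X_0)\cg(X_{|k|})^\top=\int\lambda^{|k|}F(d\lambda)$ for a measure $F$ on $[-1,1]$ with positive semidefinite values.
\begin{enumerate}[label=(B.\arabic*)]
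\item\label{B1} (Finite variance) $g\in L^2(\pi)$, and $\Sigma=\int\frac{1+\lambda}{1-\lambda}F(d\lambda)$ is finite and positive definite.
\end{enumerate}
For even $n$ and $b$ define
\[
\rho(n)=\tr\Sigma^{-1}\sum_{k\ge n}\{\gamma(k)+\gamma(k+1)\}=\tr\Sigma^{-1}\!\int\lambda^n\frac{1+\lambda}{1-\lambda}F(d\lambda),\qquad \bar\rho(b)=\frac2b\sum_{j<b/2}\rho(2j).
\]
So $\rho(n)$ measures the share of $\Sigma$ that comes from lags beyond $n$. It decreases from $d$ to $0$. As in \citet{bs}, let $\Delta_j=1-\max\{|\lambda|:\lambda\in\operatorname{Supp}F_{jj}\}$. If every $\Delta_j\ge\delta$, then $\rho(n)\le d(1-\delta)^n$. These quantities depend only on $\gamma$. In particular, $\Delta_j$ can equal $1$ when $Q$ has no spectral gap.

\paragraph{Batch means.} Let $M=Nb$ with $b$ even, and let $e_i$ be the mean of $g(X_t)-\hat\mu$ over $(i-1)b\le t<ib$. Define
\[
\hat\Sigma_{\rm BM}=\frac bN\sum_{i=1}^Ne_ie_i^\top,\qquad
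\hat\Sigma_{\rm C}=\hat\Sigma_{\rm BM}+\frac bN\sum_{i=1}^{N-1}(e_ie_{i+1}^\top+e_{i+1}e_i^\top).
\]
The first is the batch means estimator. The second corrects it for the correlation of adjacent batches, and is a batched form of the flat-top window \citep{pr,lf}.

\paragraph{MomentLS.} Let $r_M(k)$ be the empirical autocovariance matrices of $g$, with divisor $M$, and put $r_c(k)=c^\top r_M(k)c$ for $c\in\R^d$. Let $\Pi_\delta$ be the $\ell_2(\mathbb Z)$ projection onto the sequences $\int\lambda^{|k|}G(d\lambda)$, where $G$ is a positive measure on $[-1+\delta,1-\delta]$. Write $\sigma^2_\delta(r)=\sum_k(\Pi_\delta r)(k)$. Given $\bd=(\delta_1,\dots,\delta_d)$, \citet{sb} form a matrix $\hat\Sigma_{pw}$ as follows. With $u_j$ the $j$th unit vector and $a_j=r_{u_j}(0)^{1/2}$, its diagonal entries are $\sigma^2_{\delta_j}(r_{u_j})$ and its other entries are
\[
\tfrac14a_ia_j\{\sigma^2_{\delta_i\wedge\delta_j}(r_{u_i/a_i+u_j/a_j})-\sigma^2_{\delta_i\wedge\delta_j}(r_{u_i/a_i-u_j/a_j})\}.
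\]
Their estimator $\hat\Sigma^{(\bd)}$ equals $\hat\Sigma_{pw}$ when this matrix is positive semidefinite. The repair they apply otherwise will play no role.

\paragraph{Studentization.} For an estimator $\hat\Sigma$ put
\[
W=\sqrt M\,\Sigma^{-1/2}(\hat\mu-\mu),\qquad\hat\Omega=\Sigma^{-1/2}\hat\Sigma\,\Sigma^{-1/2},\qquad T=\hat\Omega^{-1/2}W.
\]
Then $\mu\in C_\alpha(\hat\Sigma)$ exactly when $|T|^2<\chi^2_{1-\alpha,d}$, and for $d=1$ the variable $T$ is the usual $t$-statistic. A studentized vector is set to $0$ when its matrix is not positive definite; correspondingly, $C_\alpha=\R^d$ in that case.

\section{Martingales of reversible chains}\label{sec:mart}

By a \emph{reversible array} we mean a chain $(Y_i)_{i\ge0}$ together with vectors $s_i\in\R^d$, $i\ge1$, adapted to a filtration $(\F_i)$ and having two properties. First, the law of $(Y_i,s_i)$ given $\F_{i-1}$ is a fixed kernel evaluated at $Y_{i-1}$. Second, when $Y_0\sim\pi$, we have $\E|s_1|^2<\infty$ and
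\begin{equation}\label{eq:sym}
(Y_0,Y_1,s_1)\overset{d}{=}(Y_1,Y_0,s_1).
\end{equation}
Let $P$ be the kernel of $Y$, and let $Y_0\sim\nu\le D\pi$. Define
\[
\xi_i=s_i-\E(s_i\mid\F_{i-1}),\quad w(y)=\operatorname{Var}(s_1\mid Y_0=y),\quad S_n=\sum_{i=1}^n\xi_i,\quad V_n=\sum_{i=1}^nw(Y_{i-1}).
\]
Thus $S_n$ is a martingale and $V_n$ is its predictable variation.

For $\theta\in\R^d$ and a complex symmetric matrix $\Psi$, define operators on $L^2(\pi)$ by
\[
K_0v=e^{-\tr\Psi w}Pv,\qquad K_1v(y)=e^{\theta^\top w(y)\theta/2-\tr\Psi w(y)}\,\E\{e^{i\theta^\top\xi_1}v(Y_1)\mid Y_0=y\}.
\]
The next estimate is the key to the paper. It is uniform in $n$ and in $P$.

\begin{prop}\label{prop:key}
There are absolute constants $c_1,C>0$ with the following property. Let $|s_i|\le H$ and $0<\beta\le1$, and suppose that
\begin{equation}\label{eq:adm}
\Re\Psi\succeq\tfrac14\theta\theta^\top,\qquad\pm\beta\Im\Psi\preceq\Re\Psi,\qquad|\theta|H\le c_1\beta,\qquad\|\Psi\|H^2\le c_1\beta.
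\end{equation}
Then $\|K_1^n-K_0^n\|\le C|\theta|H\beta^{-3}$ for all $n$. Consequently,
\begin{equation}\label{eq:key}
\big|\E_\nu\big[\big(e^{i\theta^\top S_n+\theta^\top V_n\theta/2}-1\big)e^{-\tr\Psi V_n}\big]\big|\le CD|\theta|H\beta^{-3}.
\end{equation}
\end{prop}

The left side of~\eqref{eq:key} would vanish if $S_n$ were $N(0,V_n)$ given $V_n$. We draw two consequences, a limit theorem and a rate.

\begin{prop}\label{prop:clt}
Consider a sequence of reversible arrays indexed by $N\to\infty$, with $D$ fixed. Suppose that $N\E|\xi_1|^2$ is bounded and that $N\E(|s_1|^2;|s_1|>\epsilon)\to0$ for all $\epsilon>0$. Fix $0<t_1<\dots<t_m\le1$ and put $N_j=\lfloor t_jN\rfloor$. Then $(S_{N_j},V_{N_j})_{j\le m}$ is tight under $\PP_\nu$. In every subsequential limit $(S^j,V^j)_{j\le m}$, the law of $S^j$ given $(V^1,\dots,V^m)$ is $N(0,V^j)$.
\end{prop}

\begin{prop}\label{prop:be}
Let $|s_i|\le H$, let $L\ge\max\{2,\log(1/H)\}$, and put $\K_L=\{V:L^{-1}I\preceq V\preceq LI\}$. There is $C=C(d)$ such that for all $n$,
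\[
\sup_{A\ \mathrm{convex}}\big|\PP_\nu(V_n^{-1/2}S_n\in A)-\Phi(A)\big|\le CDL^CH+\PP_\nu(V_n\notin\K_L).
\]
\end{prop}

Proposition~\ref{prop:be} does not ask $V_n$ to concentrate. It is enough that $V_n$ lie in a wide range.

\section{Statistical guarantees}\label{sec:main}

In the limit theorems below, the state space, $Q$, $\pi$, $\nu$, $g$ and $b$ may all change with $M$, while $d$ and $D$ are fixed. Convergence along all such sequences is what makes the conclusions uniform. The tails of one batch are described by
\[
U=b^{-1/2}\Big\{\Big|\Sigma^{-1/2}\sum_{t<b}\cg(X_t)\Big|+\big|\Sigma^{-1/2}\cg(X_0)\big|\Big\}.
\]
We use the following conditions.
\begin{enumerate}[label=(C.\arabic*),itemsep=0pt]
\item\label{C1} (Decorrelation) Either $\hat\Sigma=\hat\Sigma_{\rm C}$ and $\rho(2b)\to0$, or $\hat\Sigma=\hat\Sigma_{\rm BM}$ and $\bar\rho(b)\to0$.
\item\label{C2} (Lindeberg) $N\to\infty$, and $\E(U^2;U>\epsilon\sqrt N)\to0$ for all $\epsilon>0$.
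\item\label{C3} (No collapse) $\lim_{c\downarrow0}\limsup_M\PP_\nu\{\lambda_{\min}(\hat\Omega)<c\}=0$.
\end{enumerate}
Condition~\ref{C3} is far weaker than consistency. Something of this kind is needed for exact coverage, because $g$ may equal $\mu$ on a part of the state space that the run never leaves.

\begin{lem}\label{lem:approx}
Under \ref{A1}, \ref{A2}, \ref{B1}, \ref{C1} and \ref{C2}, there are reversible arrays with $Y_i=X_{ib}$ that satisfy the hypotheses of Proposition~\ref{prop:clt}, and for which $W-S_N\to0$ and $\hat\Omega-V_N\to0$ in probability.
\end{lem}

\begin{thm}\label{thm:clt}
Assume \ref{A1}, \ref{A2}, \ref{B1}, \ref{C1} and \ref{C2}.
\begin{enumerate}[itemsep=0pt]
\item The pair $(W,\hat\Omega)$ is tight. In every subsequential limit $(W^*,\Omega^*)$, the law of $W^*$ given $\Omega^*$ is $N(0,\Omega^*)$.
\item For every $c>0$, $\ \limsup_M\PP_\nu\{\mu\notin C_\alpha(\hat\Sigma),\ \hat\Sigma\succeq c\Sigma\}\le\alpha$.
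\item If \ref{C3} also holds, then $T$ converges in law to $N(0,I)$ and is asymptotically independent of $\hat\Omega$. In particular, $\PP_\nu\{\mu\in C_\alpha(\hat\Sigma)\}\to1-\alpha$.
\end{enumerate}
\end{thm}

The conditional form of the theorem allows the run length to depend on the variance estimates. Let $\hat\Sigma_j$ be computed from the first $M_j=\lfloor t_jN\rfloor b$ draws, where $0<t_1<\dots<t_m=1$. Let $\ell_j=\log\det(\hat\Sigma_j/M_j)$, with $\ell_j=\infty$ if $\hat\Sigma_j$ is not positive definite. The fixed-volume rule stops at the first $j$ for which $\ell_j$ is at most a threshold $v_M$, and at $m$ if there is none.

\begin{cor}\label{cor:stop}
Assume the conditions of Theorem~\ref{thm:clt}, with \ref{C3} holding for each $\hat\Sigma_j$. Suppose that ties are negligible: $\lim_{\epsilon\downarrow0}\limsup_M\PP_\nu(|\ell_j-v_M|\le\epsilon)=0$ for each $j$. Then the region reported by the fixed-volume rule has coverage tending to $1-\alpha$.
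\end{cor}

We now give the finite-sample result.

\begin{thm}\label{thm:be}
Assume \ref{A1}, \ref{A2} and \ref{B1}. Let $\hat\Sigma=\hat\Sigma_{\rm C}$ and $N\ge3$, and suppose that $\E e^{U/\kappa}\le2$ for some $\kappa\ge1$. There is $C=C(d)$ such that for every $c\in(0,1]$,
\[
\sup_{A\ \mathrm{convex}}|\PP_\nu(T\in A)-\Phi(A)|\le CD\Big(\frac{\kappa\log N}c\Big)^{C}\Big\{\frac1{\sqrt N}+\rho(2b)^{1/3}\Big\}+2\,\PP_\nu\{\lambda_{\min}(\hat\Omega)<c\}.
\]
\end{thm}

Taking $A$ to be a ball bounds the coverage error of~\eqref{eq:region}, simultaneously for all $\alpha$.

\begin{cor}\label{cor:gap}
Assume \ref{A1}, \ref{A2} and \ref{B1}. Suppose that $\min_j\Delta_j\ge\delta>0$ and that $\E\exp\{|\Sigma^{-1/2}\cg(X_0)|/(K\sqrt\delta)\}\le2$ for some $K\ge1$. Let $\hat\Sigma=\hat\Sigma_{\rm C}$, with $N\ge3$ and $\log N\le\delta b\le(\log N)^2$. Then for $c\in(0,1]$ and some $C=C(d)$,
\[
\sup_{A\ \mathrm{convex}}|\PP_\nu(T\in A)-\Phi(A)|\le\frac{CD}{\sqrt{\delta M}}\Big\{\frac{K\log(\delta M)}c\Big\}^{C}+2\,\PP_\nu\{\lambda_{\min}(\hat\Omega)<c\}.
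\]
\end{cor}

The scaling is such that $K=2$ works for a scalar Gaussian autoregression with coefficient $1-\delta$, for every $\delta$. The number $\delta M$ plays the role of the effective sample size of $g$, and no other time scale of the chain appears.

Finally we treat the momentLS estimator. The condition on $\bd$ is the one used by \citet{sb}. Their two ergodicity assumptions are removed.

\begin{thm}\label{thm:mls}
Fix $\bd\in(0,1)^d$. Assume \ref{A1} and \ref{A2}, that $\Delta_j\ge\delta_j$ for all $j$, and that $|\cg(X_0)|^2$ is uniformly integrable along the sequence. Suppose that the sample covariance matrix does not collapse: $\lim_{c\downarrow0}\limsup_M\PP_\nu\{\lambda_{\min}(r_M(0))<c\}=0$. Then
\[
\sqrt M\,(\hat\Sigma^{(\bd)})^{-1/2}(\hat\mu-\mu)\overset{d}{\to}N(0,I),\qquad\PP_\nu\{\mu\in C_\alpha(\hat\Sigma^{(\bd)})\}\to1-\alpha.
\]
\end{thm}

\section{Examples}\label{sec:ex}

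\paragraph{The asymptotic variance cannot be estimated.}
Let the state be $(v,\varepsilon)\in\{1,2\}\times\{-1,1\}$. At each step $\varepsilon$ is redrawn uniformly, and $v$ is redrawn uniformly with probability $M^{-2}$. Start in stationarity and take $g=v\varepsilon$. This chain is reversible and uniformly ergodic, with $Qg=0$ and $\Sigma=5/2$. The law of $\sqrt M\hat\mu$ tends to an equal mixture of $N(0,1)$ and $N(0,4)$, so the ordinary CLT fails. With probability tending to $1/2$ the run is a sequence of independent signs, whose asymptotic variance is $1$. Hence no estimator is consistent for both chains. Yet Theorem~\ref{thm:be} applies with $b=2$. Chebyshev's inequality gives $\PP(\hat\Sigma_{\rm C}<1/2)=O(1/M)$, so the coverage error is $O(M^{-1/2}\log^CM)$.

\paragraph{A slowly moving scale parameter.}
In the last example the noise does not affect the scale. For a case where it does, let $\pi$ be the law of $(x,v)$, where $x\in\R^d$, $\E(x\mid v)=0$ and $\operatorname{Var}(x\mid v)\succeq c_0I$ for a fixed $c_0>0$. The conditional law of $x$ may be skewed. With probability $1/2$ the sampler redraws $x$ given $v$. Otherwise it updates $v$ by an arbitrary $\pi$-reversible move, which may depend on $x$ and may be arbitrarily slow. For $g=x$ we have $Qg=g/2$, so $\Delta_j=1/2$. Suppose $|x|^2$ is uniformly integrable. Since $Q(xx^\top)=\{xx^\top+\operatorname{Var}(x\mid v)\}/2$, the averaging property in Section~\ref{sec:pfmls} gives $r_M(0)\succeq c_0I-o_P(1)$. Theorem~\ref{thm:mls} therefore applies from a warm start, whatever the update of $v$.

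\paragraph{The rate.}
For independent signs and $b=2$, the probability $\PP(T=0)$ is at least a constant times $M^{-1/2}$, while $\Phi(\{0\})=0$ and $\PP(\hat\Sigma_{\rm C}<1/2)=O(1/M)$. So the exponent of $N$ in Theorem~\ref{thm:be} cannot be improved.

\paragraph{Non-reversible chains.}
The chains in the next result have no autocorrelation in $g$ at all.

\begin{prop}\label{prop:counter}
Let $\alpha,\eta\in(0,1)$. There are $c>0$, a sequence of stationary, uniformly ergodic, finite-state chains, and scalar functions with $|g|\le1$, $Qg=0$ and $\Sigma\ge c$, for which the following holds. Let $\hat\Sigma$ be $\hat\Sigma_{\rm BM}$ or $\hat\Sigma_{\rm C}$ with $b=o(M)$, or $\hat\Sigma^{(\bd)}$ with $\bd$ fixed. Then $\PP\{\min(\hat\Sigma,r_M(0))\ge c\}\to1$, and
\[
\limsup_M\PP\{\mu\in C_\alpha(\hat\Sigma)\}\le\eta.
\]
\end{prop}

Here $U$ is uniformly sub-Gaussian by Azuma's inequality. So, for $b\to\infty$, every hypothesis of Theorems~\ref{thm:clt}--\ref{thm:mls} holds except reversibility.

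\section{Conclusion}

For a reversible sampler, the validity of the usual confidence region is governed by the autocovariances and tails of the reported function. The rest of the chain need not have mixed. The estimate $\hat\Sigma$ may then be far from $\Sigma$, but it is the correct variance for the run that was observed.

The hypotheses concern the true autocovariances. They exclude an unvisited mode in which the mean of $g$ is appreciably different, and a single run cannot rule that out. The results also require a warm start and deterministic $b$ and $\bd$. The constant $C(d)$ has not been optimized, and we have no rate for the momentLS region. Proposition~\ref{prop:key} does not depend on $d$, which suggests that a version for growing dimension may be possible.

\newpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S-\arabic{equation}}
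\begin{center}{\Large\bf Supplement}\end{center}

Throughout, $C$ denotes a constant that depends at most on $d$ and may change from line to line.

\section{Proofs for Section \ref{sec:mart}}

\subsection{Proof for Proposition \ref{prop:key}}

We first show that a small symmetric perturbation of a reversible kernel has bounded powers. The last step of the proof, from resolvents to powers, is known \citep{er}.

\begin{lem}\label{lem:power}
Let $0<\beta\le1$ and $\eta=\beta/200$. Let $c$ be a complex function of $s_1$ with $|c-1|\le\eta$. Let $q$ be a complex function on the state space with $|q|\le\eta$ and $\beta|\Im q|\le\Re q$. Put $Jv(y)=\E\{c\,v(Y_1)\mid Y_0=y\}$ and $Kv=e^{-q}Jv/J1$. Then $\|K^n\|\le1000\beta^{-2}$ for all $n$.
\end{lem}

\begin{proof}
Put $a=e^qJ1$ and $k=a-J1$. Then $aK=J$, and
\[
|a-1|\le3\eta,\qquad|k|\le2\eta,\qquad|k-q|\le3\eta|q|.
\]
Let $|z|>1$ with $\Re z\ge0$, put $\zeta=z-1$, and let $\|v\|_{L^2(\pi)}=1$. By the symmetry~\eqref{eq:sym},
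\begin{equation}\label{eq:form}
\int a\,(zv\mp Kv)\,\bar v\,d\pi=\zeta\int a|v|^2d\pi+\int k|v|^2d\pi+\tfrac12\E\{c\,|v(Y_0)\mp v(Y_1)|^2\}.
\end{equation}
We claim that the modulus of~\eqref{eq:form} is at least $\beta|\zeta|/12$. By conjugation we may assume $\Im\zeta\ge0$. The conditions on $z$ give $\Re\zeta\ge-|\zeta|^2/2$ and $\Re\zeta\ge-\Im\zeta$. In particular, $\Im\zeta\ge|\zeta|/\sqrt2$ whenever $\Re\zeta<0$.

If $|\zeta|\ge\beta/4$, apply the real linear map $l(x)=\Re x+2\Im x$, which satisfies $|l(x)|\le3|x|$. We have $l(\zeta)\ge|\zeta|/2$ and $l(c)\ge0$. So $l$ of~\eqref{eq:form} is at least $|\zeta|/2-9\eta|\zeta|-6\eta\ge|\zeta|/3$.

If $|\zeta|<\beta/4$, apply $l(x)=\Re x+\frac\beta2\Im x$, which satisfies $|l(x)|\le2|x|$. Now $l(\zeta)\ge\beta|\zeta|/5$ and $l(c)\ge0$. Also $l(q)\ge\frac12\Re q\ge\beta|q|/4$, so $l(k)\ge\beta|q|/4-6\eta|q|\ge0$. So $l$ of~\eqref{eq:form} is at least $\beta|\zeta|/5-6\eta|\zeta|\ge\beta|\zeta|/6$. The claim follows in both cases.

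By the Lax--Milgram lemma, $a(z\mp K)$ is invertible, with inverse of norm at most $12/(\beta|\zeta|)$. The two signs cover the two half-planes, and we obtain
\[
\|(z-K)^{-1}\|\le\frac{13}{\beta\min(|z-1|,|z+1|)}\qquad\text{for all }|z|>1.
\]
For $r>1$ we have $(n+1)K^n=\frac1{2\pi i}\oint_{|z|=r}z^{n+1}(z-K)^{-2}dz$. The mean of $|z\pm1|^{-2}$ over this circle is $1/(r^2-1)$. Hence $(n+1)\|K^n\|\le338\beta^{-2}r^{n+2}/(r^2-1)$. Take $r^2=1+1/(n+1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Take $c_1=1/2400$. The case $\theta=0$ is trivial, so let $\theta\ne0$. Put $\phi(y)=\E(e^{i\theta^\top\xi_1}\mid Y_0=y)$, $\sigma=\theta^\top w\theta$ and $\psi=\log\phi+\sigma/2$. Since $|\xi_1|\le2H$ and $\sigma\le|\theta|^2H^2$, Taylor's formula gives $|\phi-1|\le\sigma/2$ and $|\phi-1+\sigma/2|\le|\theta|H\sigma/3$. Therefore
\[
|\psi|\le|\theta|H\sigma\le4|\theta|H\,\Re\tr\Psi w.
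\]
For complex $t$, let $K_t$ be the operator of Lemma~\ref{lem:power} with
\[
c=e^{it\theta^\top s_1},\qquad q=\tr\Psi w-t\psi.
\]
For $t=0$ and $t=1$ this agrees with the definitions in Section~\ref{sec:mart}.

Let $R=2c_1\beta/(|\theta|H)\ge2$ and $|t|\le R$. Then $|c-1|\le4c_1\beta$ and $|t\psi|\le\frac12\Re\tr\Psi w$. Because $w\succeq0$ and $\tr w\le H^2$, condition~\eqref{eq:adm} gives $|q|\le\frac32c_1\beta$ and $\frac\beta3|\Im q|\le\Re q$. So Lemma~\ref{lem:power} applies with $\beta/3$ in place of $\beta$.

The map $t\mapsto K_t^n$ is thus holomorphic and bounded by $9000\beta^{-2}$ on $|t|\le R$. By the Schwarz lemma, $\|K_1^n-K_0^n\|\le18000\beta^{-2}/R$. Finally, by the Markov property, the expectation in~\eqref{eq:key} equals $\int(K_1^n1-K_0^n1)\,d\nu$.
\end{proof}

\subsection{Proof for Proposition \ref{prop:clt}}

\begin{proof}
Replacing $s_i$ by $s_i1\{|s_i|\le H\}$ gives another reversible array. Denote its martingale and variation by $\bar S,\bar V$, and put $\epsilon_H=N\E(|s_1|^2;|s_1|>H)$. Orthogonality and the Cauchy--Schwarz inequality give, for $n\le N$,
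\begin{equation}\label{eq:trunc}
\E|S_n-\bar S_n|^2\le\epsilon_H,\qquad\E\|V_n-\bar V_n\|_F\le2(\epsilon_HN\E|\xi_1|^2)^{1/2}+\epsilon_H.
\end{equation}
Choose $H\to0$ so slowly that $\epsilon_H\to0$. We may then assume $|s_i|\le H$. Tightness follows from $\E|S_n|^2=\E\tr V_n=n\E|\xi_1|^2$.

Fix $j$, $\theta$ and real matrices $A_1,\dots,A_m\succeq0$, and put $N_0=0$. On the time interval $(N_{l-1},N_l]$ use the operators $K_0,K_1$ with parameters $\theta_l=\theta1\{l\le j\}$ and $\Psi_l=\theta_l\theta_l^\top/2+A_l$. These operators are contractions, and~\eqref{eq:adm} holds with $\beta=1$ for large $N$. Telescoping the product over the $m$ intervals gives
\[
\Big|\E_\nu\Big[\big(e^{i\theta^\top S_{N_j}}-e^{-\theta^\top V_{N_j}\theta/2}\big)e^{-\sum_l\tr A_l(V_{N_l}-V_{N_{l-1}})}\Big]\Big|\le CDm|\theta|H\to0.
\]
The corresponding expectation therefore vanishes in any subsequential limit. Uniqueness of Laplace transforms on the positive semidefinite cone yields $\E(e^{i\theta^\top S^j}\mid V^1,\dots,V^m)=e^{-\theta^\top V^j\theta/2}$.
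\end{proof}

\subsection{Proof for Proposition \ref{prop:be}}

\begin{proof}
Write $S=S_n$ and $V=V_n$. Identify the real symmetric matrices, under the Frobenius norm, with $\R^p$, where $p=d(d+1)/2$. Enlarging $L$, we may assume that it exceeds any given constant depending on $d$. We may also assume $HL^{40}\le1$, since otherwise the bound is trivial. Note that $H\ge e^{-L}$.

\emph{Step 1: smoothing.} Let $E$ be $A$ or its complement. It suffices to prove, for both choices, that
\begin{equation}\label{eq:lower}
\PP_\nu(V^{-1/2}S\in E)\ge\Phi(E)-\PP_\nu(V\notin\K_L)-CDL^CH.
\end{equation}
Put $\tau=HL^3$, $E'=\{y:|y|\le L,\ \operatorname{dist}(y,E^c)>\tau L\}$ and $u(y)=\PP(y+\tau Z\in E')$. Then $u\le1_E+\PP(|Z|>L)\le1_E+CH$. The $\epsilon$-neighborhood of the boundary of a convex set has Gaussian measure at most $C\epsilon$ \citep{ball}. Hence
\[
\E u(Z)\ge\Phi(E')-C\tau^2\ge\Phi(E)-CL^4H.
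\]

Let $r=\lceil L^2\rceil$. Define $\chi$ by convolving the indicator of the $(4L)^{-1}$-neighborhood of $\K_L$ a total of $r$ times with a fixed smooth probability density, rescaled to a ball of radius $(4Lr)^{-1}$; see \citet[Chapter~1]{hor}. Then $1_{\K_L}\le\chi\le1_{\K_{2L}}$. For $j\le r$, the $j$th derivative of $\chi$ in any unit direction is at most $(CLr)^j$ in modulus.

The Fourier transform of $u$ is the entire function $\hat u(t)=e^{-\tau^2t^\top t/2}\int_{E'}e^{-it^\top y}dy$. Put $F_\theta(V)=(2\pi)^{-d}\chi(V)\det(V^{1/2})\,\hat u(V^{1/2}\theta)$. Fourier inversion with $t=V^{1/2}\theta$ gives
\[
\E_\nu\big[\chi(V)\{u(V^{-1/2}S)-\E u(Z)\}\big]=\int I(\theta)\,d\theta,\qquad I(\theta)=\E_\nu\big[F_\theta(V)\big(e^{i\theta^\top S}-e^{-\theta^\top V\theta/2}\big)\big].
\]
So~\eqref{eq:lower} follows once we show that $\int|I|\le CDL^CH$.

We have $|F_\theta|\le CL^Ce^{-\tau^2|\theta|^2/(4L)}$. Hence the range $|\theta|>\Theta:=1/(HL)$ contributes at most $CL^CH^{-d}e^{-L^3/8}\le CL^CH$. From now on $|\theta|\le\Theta$.

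\emph{Step 2: expansion in $V$.} Let $V\in\K_{2L}$, and let $B$ be complex symmetric with $\|B\|_F\le\{4L^2(1+|\theta|)\}^{-1}$. The integral formula for the square root gives
\[
\|(V+B)^{1/2}-V^{1/2}\|\le\frac{\|B\|}\pi\int_0^\infty\frac{t^{1/2}\,dt}{\{t+1/(4L)\}^2}=\sqrt L\,\|B\|.
\]
Also $\Re\theta^\top(V+B)\theta\ge0$. So $e^{\tr V/L}\det(V^{1/2})\hat u(V^{1/2}\theta)$ extends holomorphically to these points $V+B$, and is bounded there by $CL^C$.

Put $a=L^5(1+|\theta|)$. By Cauchy's estimates and Leibniz's rule, the $r$th derivative of $e^{\tr V/L}F_\theta(V)$ in any unit direction is at most
\[
CL^C\{CL^2r(1+|\theta|)\}^r\le CL^C(a/e)^r.
\]
This function is supported in a set of volume at most $CL^p$. Fourier inversion on $\R^p$ therefore gives
\begin{equation}\label{eq:expand}
F_\theta(V)=\int G_\theta(\Xi)\,e^{-\tr V/L+i\tr\Xi V}d\Xi,\qquad|G_\theta(\Xi)|\le CL^C\min\Big\{1,\Big(\frac a{e\|\Xi\|_F}\Big)^r\Big\}.
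\end{equation}
The integral of $|G_\theta|$ over $\|\Xi\|_F\le a$ is at most $CL^Ca^p$, and over $\|\Xi\|_F>a$ it is at most $CL^Ca^pe^{-L^2}$. Since $H\ge e^{-L}$,
\begin{equation}\label{eq:negl}
\int_{|\theta|\le\Theta}a^pe^{-L^2}d\theta\le CL^CH^{-d-p}e^{-L^2}\le CL^CH.
\end{equation}
The exponential in~\eqref{eq:expand} has modulus at most $1$ when $V\succeq0$. So in Steps 3 and 4, where it multiplies a bounded random variable, we may discard $\|\Xi\|_F>a$.

\emph{Step 3: $|\theta|\le L^9$.} Here $a\le2L^{14}$. For $\|\Xi\|_F\le a$, take $\Psi=\theta\theta^\top/2+I/L-i\Xi$ and $\beta=1/(2L^{15})$. Condition~\eqref{eq:adm} holds because $HL^{40}\le1$. By~\eqref{eq:key},
\[
\big|\E_\nu\big[e^{-\tr V/L+i\tr\Xi V}\big(e^{i\theta^\top S}-e^{-\theta^\top V\theta/2}\big)\big]\big|\le CDL^CH.
\]
Integrating against $G_\theta$, and then over $\theta$, gives a contribution of at most $CDL^CH$.

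\emph{Step 4: $L^9<|\theta|\le\Theta$.} Put
\[
k=\lceil|\theta|^2/L^2\rceil\ge L^{16},\qquad x=a\tr V,\qquad y=\theta^\top V\theta/16.
\]
On $\K_{2L}$ we have $x\le4dL^6|\theta|\le k/e^2$ and $y\ge|\theta|^2/(32L)\ge6k$. In particular, the term of $I(\theta)$ containing $e^{-\theta^\top V\theta/2}$ is at most $CL^Ce^{-k}$.

Let $p_k(x)=e^{-x}\sum_{j<k}x^j/j!$ and $\omega=p_k(x)\{1-p_{2k}(y)\}\in[0,1]$. On $\K_{2L}$,
\[
1-p_k(x)\le x^k/k!\le e^{-k},\qquad p_{2k}(y)\le2^{2k}e^{-y/2}\le e^{-k}.
\]
So, at a further cost of $CL^Ce^{-k}$, it remains to bound $\E_\nu\{F_\theta(V)\,\omega\,e^{i\theta^\top S}\}$.

By Cauchy's formula, $e^{-x}x^j/j!=\int e^{-zx}m(dz)$ for a complex measure $m$ on the circle $|z-1|=R$. This measure does not depend on $x$ and has total variation $R^{-j}$. Use $R=1/2$ for the terms $j<k$ of $p_k(x)$, and $R=2$ for the terms $j\ge2k$ of $1-p_{2k}(y)$. Then $\omega$ is a mixture of the functions $e^{-z_1x-z_2y}$, with $|z_1-1|=1/2$ and $|z_2-1|=2$. The mixing measure has total variation at most $2^k\cdot2^{1-2k}=2^{1-k}$.

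For such $z_1,z_2$ and $\|\Xi\|_F\le a$, take
\[
\Psi=\Big(\frac12+\frac{z_2}{16}\Big)\theta\theta^\top+\Big(\frac1L+az_1\Big)I-i\Xi.
\]
Then $\Re\Psi\succeq\frac7{16}\theta\theta^\top+\frac a2I$ and $\pm\Im\Psi\preceq\frac18\theta\theta^\top+\frac{3a}2I$. Moreover $|\theta|H\le1/L$ and $\|\Psi\|H^2\le C/L^2$. Thus~\eqref{eq:adm} holds with $\beta=1/3$. Since $|e^{-\tr\Psi V}|\le1$, inequality~\eqref{eq:key} yields
\[
\big|\E_\nu\,e^{i\theta^\top S-z_1x-z_2y-\tr V/L+i\tr\Xi V}\big|\le CD.
\]
Integrating over $z_1,z_2$ and $\Xi$ gives
\[
|I(\theta)|\le CDL^Ca^p(2^{-k}+e^{-L^2})\le CDL^Ca^pe^{-L^2}.
\]
By~\eqref{eq:negl}, this range also contributes at most $CDL^CH$.
\end{proof}

\section{Proofs for Section \ref{sec:main}}

\subsection{A decomposition of the batch sums}\label{sec:decomp}

In Sections~\ref{sec:decomp}--\ref{sec:pfbe} we replace $g$ by $M^{-1/2}\Sigma^{-1/2}\cg$ and let $F$ be its spectral measure. Let $Y_i=X_{ib}$, $\F_i=\sigma(X_0,\dots,X_{ib})$ and $P=Q^b$. Put
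\[
B_i=\sum_{t=(i-1)b}^{ib-1}g(X_t),\qquad f(y)=\E(B_1\mid Y_0=y),\qquad f_i=f(Y_i),\qquad B_0=0,
\]
so that $W=\sum_iB_i$. Define
\[
s_i=B_i-g(Y_{i-1})+f_{i-1}+f_i.
\]
Reversing the path $(X_0,\dots,X_b)$ leaves $s_1$ unchanged, so $(Y_i,s_i)$ is a reversible array. Its martingale differences are $\xi_i=B_i+f_i-(f+Pf)(Y_{i-1})$. Hence
\begin{equation}\label{eq:WS}
W-S_N=f_0-f_N+R,\qquad R=\sum_{i=0}^{N-1}Pf(Y_i).
\end{equation}

Write $x\odot y=xy^\top+yx^\top$ and $x^{\otimes2}=xx^\top$. Define
\[
\Omega^\circ=\sum_{i=1}^N(B_i^{\otimes2}+B_{i-1}\odot B_i),\qquad G_i=(B_i+f_i)^{\otimes2}+B_{i-1}\odot B_i.
\]
We have $\E(G_i\mid\F_{i-1})=w(Y_{i-1})+(f+Pf)(Y_{i-1})^{\otimes2}+B_{i-1}\odot f_{i-1}$. Summing over $i$ gives
\begin{align}
\Omega^\circ-V_N&=\sum_{i=1}^N\{G_i-\E(G_i\mid\F_{i-1})\}+R',\label{eq:OV}\\
R'&=f_0^{\otimes2}-f_N^{\otimes2}-B_N\odot f_N+\sum_{i=0}^{N-1}\{f\odot Pf+(Pf)^{\otimes2}\}(Y_i).\nonumber
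\end{align}
For $\hat\Sigma_{\rm C}$, the matrix $\hat\Omega$ is obtained from $\Omega^\circ$ by replacing $B_1,\dots,B_N$ with $B_i-W/N$. Therefore
\begin{equation}\label{eq:center}
\|\hat\Omega-\Omega^\circ\|_F\le C(|W|^2+|B_1|^2+|B_N|^2)/N.
\end{equation}

We next record the second moment bounds
\begin{equation}\label{eq:spec}
N\E|B_1|^2\le2d,\quad\E|W|^2\le2d,\quad N\E|f_0|^2\le\bar\rho(b),\quad\max\{N\E|Pf(Y_0)|^2,\ \E|R|^2\}\le\rho(2b).
\end{equation}
Each left side is an integral against $\tr F$. Put $\varphi=(1-\lambda^b)/(1-\lambda)$, so that $f=\varphi(Q)g$, and put $\psi=(1+\lambda)/(1-\lambda)$. Then $M\int\lambda^n\psi\,d\tr F=\rho(n)$ for even $n$. As $b$ is even, $0\le1-\lambda^b\le\frac b2(1-\lambda^2)$.
\begin{itemize}[itemsep=0pt]
\item The integrand for $\E|B_1|^2$ is $b\psi-2\lambda(1-\lambda^b)/(1-\lambda)^2\le2b\psi$. The same bound with $M$ for $b$ applies to $W$.
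\item The integrand for $\E|f_0|^2$ is $\varphi^2\le\psi\sum_{j<b/2}\lambda^{2j}$.
\item The integrands for $N\E|Pf(Y_0)|^2$ and $\E|R|^2$ are at most
\[
N\lambda^{2b}\varphi^2\,\frac{1+\lambda^b}{1-\lambda^b}=N\lambda^{2b}\frac{1-\lambda^{2b}}{(1-\lambda)^2}\le M\lambda^{2b}\psi.
\]
\end{itemize}
This proves~\eqref{eq:spec}. Since $\E|f_0|^2\le\E|B_1|^2$, it follows that $N\E|\xi_1|^2\le8d$ and $N\E\|G_i\|_F\le12d$.

Finally, let $U_i=|B_i|+|g(Y_{i-1})|$ for $i\ge1$, and let $U_0=0$. Then $\sqrt NU_i$ has the law of $U$, and $|f_i|\le\E(U_{i+1}\mid\F_i)$. With $m_i=\max(U_{i-1},U_i,|f_{i-1}|,|f_i|)$ we have
\begin{equation}\label{eq:env}
|s_i|\le3m_i,\qquad\|G_i\|_F\le6m_i^2.
\end{equation}

\subsection{Proofs for Lemma \ref{lem:approx}, Theorem \ref{thm:clt} and Corollary \ref{cor:stop}}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
Since $\PP_\nu\le D\PP$, we may work under $\PP$. In both cases of~\ref{C1} we have $\rho(2b)\to0$, because $\rho(2b)\le\bar\rho(b)$. By~\ref{C2} there is a sequence $H\to0$ with $\ell:=N\E(U_1-H)_+^2\to0$. Jensen's inequality gives
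\[
N\E(m_i^2;m_i>2H)\le4N\E(m_i-H)_+^2\le16\ell.
\]
With~\eqref{eq:env}, this verifies the hypotheses of Proposition~\ref{prop:clt}. By~\eqref{eq:WS} and~\eqref{eq:spec}, $W-S_N\to0$ in $L^2$.

In~\eqref{eq:OV}, split $G_i$ according to whether $m_i\le2H$. The martingale formed from the bounded parts has second moment at most $24H^2\sum_i\E\|G_i\|_F\le CH^2$. The martingale formed from the other parts has first moment at most $C\ell$. By~\eqref{eq:spec} and the Cauchy--Schwarz inequality, $R'$ and the right side of~\eqref{eq:center} tend to $0$ in $L^1$. This proves the lemma for $\hat\Sigma_{\rm C}$.

For $\hat\Sigma_{\rm BM}$ the centering term is $WW^\top/N\to0$, so it remains to show that $\sum_iB_{i-1}\odot B_i\to0$. The martingale part of this sum is handled exactly as for $G_i$. Its compensator is $\sum_iB_{i-1}\odot f_{i-1}$, whose first moment is at most $C\bar\rho(b)^{1/2}$ by~\eqref{eq:spec}.
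\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Part 1 follows from Lemma~\ref{lem:approx} and Proposition~\ref{prop:clt}. The event in part 2 says that $(W,\hat\Omega)$ lies in the closed set $\{(x,\Omega):\Omega\succeq cI,\ x^\top\Omega^{-1}x\ge\chi^2_{1-\alpha,d}\}$. This set has probability at most $\alpha$ under every limit law, and the portmanteau theorem applies. Under~\ref{C3}, every limit $\Omega^*$ is almost surely positive definite. Then $(\Omega^*)^{-1/2}W^*$ is standard normal and independent of $\Omega^*$, which gives part 3.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stop}]
Let $W_j,\hat\Omega_j,T_j$ be computed from the first $M_j$ draws. Changing $M$ to $M_j$ in Section~\ref{sec:decomp} only multiplies the array by $(M/M_j)^{1/2}$. So Lemma~\ref{lem:approx} gives $W_j-t_j^{-1/2}S_{N_j}\to0$ and $\hat\Omega_j-t_j^{-1}V_{N_j}\to0$. By Proposition~\ref{prop:clt}, in any subsequential limit each $T_j$ is standard normal and independent of $(\hat\Omega_1,\dots,\hat\Omega_m)$.

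Now $\ell_j-v_M$ is $\log\det\hat\Omega_j$ plus a constant. Pass to a further subsequence along which these constants converge in $[-\infty,\infty]$. As ties are negligible, the stopping index converges jointly with the $T_j$ to a function of the limit of $(\hat\Omega_1,\dots,\hat\Omega_m)$. Hence the stopped statistic is asymptotically standard normal.
\end{proof}

\subsection{Proofs for Theorem \ref{thm:be} and Corollary \ref{cor:gap}}\label{sec:pfbe}

\begin{proof}[Proof of Theorem \ref{thm:be}]
Put $\Lambda=\kappa(\log N)/c\ge1$ and $\epsilon=N^{-1/2}+\rho(2b)^{1/3}$. We may assume that $\Lambda^5\epsilon$ is smaller than any given constant depending on $d$, since otherwise the bound is trivial.

Let $H_0=4\kappa(\log N)/\sqrt N$. By Jensen's inequality, $\E e^{\sqrt Nm_i/\kappa}\le8$. Hence
\[
\PP(m_i>H_0)\le8N^{-4},\qquad N\E(m_i^2;m_i>H_0)\le N(\E m_i^4)^{1/2}\,\PP(m_i>H_0)^{1/2}\le C\kappa^2N^{-2}.
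\]
Truncate $s_i$ at $H=3H_0$, and let $\bar S,\bar V$ be the resulting martingale and variation at time $N$. Always $\|\bar V\|\le NH^2\le C\Lambda^2$. The following statements hold on an event $\mathcal G$ with $\PP(\mathcal G^c)\le C\epsilon$.
\begin{itemize}[itemsep=0pt]
\item $\max_{i\le N}m_i\le H_0$, by a union bound.
\item $|S_N-\bar S|+\|V_N-\bar V\|_F\le\kappa^2N^{-1/2}$, by~\eqref{eq:trunc}, \eqref{eq:env} and Markov's inequality.
\item $|R|\le\epsilon$ and $\sum_{i<N}|Pf(Y_i)|^2\le\epsilon^2$, by~\eqref{eq:spec} and $\rho(2b)\le\epsilon^3$. Together with the first statement, this gives $\|R'\|_F\le4H_0^2+2H_0\sqrt N\epsilon+\epsilon^2\le C\Lambda^2\epsilon$.
\item $|\bar S|\le CH\sqrt{N\log N}\le C\Lambda^2$, by Azuma's inequality.
\item The martingale in~\eqref{eq:OV} has norm at most $C\Lambda^3N^{-1/2}$. To see this, split $G_i$ according to whether $m_i\le H_0$. The bounded parts give increments of size at most $12H_0^2$, and Azuma's inequality applies to each entry. The other parts give a martingale with first moment at most $C\kappa^2N^{-2}$.
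\end{itemize}
By~\eqref{eq:WS}--\eqref{eq:center}, on $\mathcal G$ we have
\[
|W-\bar S|+\|\hat\Omega-\bar V\|_F\le C\Lambda^4\epsilon.
\]
Let $\mathcal G'=\mathcal G\cap\{\lambda_{\min}(\hat\Omega)\ge c\}$. On $\mathcal G'$ we have $\bar V\succeq\frac c2I$. So $\bar V\in\K_L$ for $L=C\Lambda^2$, and
\[
|T-\bar V^{-1/2}\bar S|\le\eta:=C\Lambda^8\epsilon.
\]
Here we used that $V\mapsto V^{-1/2}$ has Lipschitz constant at most $Cc^{-3/2}$ on $\{V\succeq\frac c2I\}$.

The inner and outer $\eta$-parallel sets of a convex set $A$ are convex, and their Gaussian measures differ from $\Phi(A)$ by at most $C\eta$. Since $L\ge\log(1/H)$, we may apply Proposition~\ref{prop:be} to these two sets. This gives
\[
|\PP_\nu(T\in A)-\Phi(A)|\le C\eta+CDL^CH+2\{1-\PP_\nu(\mathcal G')\}.
\]
Finally, $1-\PP_\nu(\mathcal G')\le CD\epsilon+\PP_\nu\{\lambda_{\min}(\hat\Omega)<c\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
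The variable $\sqrt b\,U$ is bounded by a sum of $b+1$ terms, each distributed as $|\Sigma^{-1/2}\cg(X_0)|$. By convexity, $\E e^{U/\kappa}\le2$ for $\kappa=2K\sqrt{\delta b}\le2K\log N$. Also $\rho(2b)\le de^{-2\delta b}\le dN^{-2}$, and $N\le\delta M\le N(\log N)^2$. Apply Theorem~\ref{thm:be}.
\end{proof}

\subsection{Proof for Theorem \ref{thm:mls}}\label{sec:pfmls}

We use a continuity property of the projection. It is the deterministic part of the consistency proof of \citet{bs}.

\begin{lem}\label{lem:proj}
Let $r_n$ be even, finitely supported sequences with $|r_n(k)|\le r_n(0)$. Suppose that $r_n\to m$ pointwise, where $m$ is the moment sequence of a positive measure on $[-1+\delta,1-\delta]$ and $\delta>0$. Then $\sigma^2_\delta(r_n)\to\sum_km(k)$.
\end{lem}

\begin{proof}
Let $m_n=\Pi_\delta r_n$ and $\epsilon_n=\sum_k(1-\delta)^{|k|}|r_n(k)-m(k)|$. By dominated convergence, $\epsilon_n\to0$. The projection inequality gives
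\[
\|m_n-m\|_2^2\le\langle r_n-m,m_n-m\rangle\le\epsilon_n\{m_n(0)+m(0)\}\le\epsilon_n\{2m(0)+\|m_n-m\|_2\}.
\]
So $m_n\to m$ pointwise. As $|m_n(k)|\le m_n(0)(1-\delta)^{|k|}$, the sums converge.
\end{proof}

Write $[u]=M^{-1}\sum_{t<M}u(X_t)$. We need the following \emph{averaging property}. Fix $k\ge1$, and suppose that $\phi(X_0,X_k)$ is uniformly integrable along the sequence. Then $M^{-1}\sum_{t<M}\phi(X_t,X_{t+k})$ changes by $o(1)$ in $L^1(\PP)$ when each term is replaced by its conditional expectation given $X_t$. Indeed, the differences split into $k$ uniformly integrable martingale difference sequences, whose averages vanish by truncation. By reversibility, the same holds with conditioning on $X_{t+k}$. In particular, if $u^2$ and $v^2$ are uniformly integrable,
\begin{equation}\label{eq:avg}
\frac1M\sum_{t<M}u(X_t)v(X_{t+k})=[u\,Q^kv]+o_P(1)=[v\,Q^ku]+o_P(1).
\end{equation}

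\begin{proof}[Proof of Theorem \ref{thm:mls}]
In this proof $C$ may also depend on $D$, $\bd$ and $\sup_M\E|\cg(X_0)|^2$. Let $\delta=\min_j\delta_j$ and $h=\sum_{k\ge0}Q^k\cg$. We have $\|Q^k\cg_j\|_{L^2(\pi)}\le C(1-\delta_j)^k$, and each $|Q^k\cg|^2$ is uniformly integrable by Jensen's inequality. So $|h|^2$ is uniformly integrable.

The array $Y_i=X_i$, $s_i=M^{-1/2}\{h(X_{i-1})+h(X_i)\}$ satisfies the hypotheses of Proposition~\ref{prop:clt} with $N=M$. Since $h-Qh=\cg$,
\[
S_M=\sqrt M(\hat\mu-\mu)+M^{-1/2}\{h(X_M)-h(X_0)\}.
\]
By the averaging property,
\[
V_M=[Q(hh^\top)-(Qh)^{\otimes2}]=[\cg^{\otimes2}+\cg\odot Qh]+o_P(1).
\]
Since $\hat\mu-\mu\to0$ in probability, \eqref{eq:avg} also gives, for fixed $j,k\ge0$,
\begin{equation}\label{eq:gram}
r_M(j+k)=[(Q^j\cg)(Q^k\cg)^\top]+o_P(1).
\end{equation}

Pass to a subsequence along which $(\sqrt M(\hat\mu-\mu),V_M,(r_M(k))_{k\ge0})$ converges in law under $\PP_\nu$, to $(S,V,(\Gamma(k))_{k\ge0})$ say. By Proposition~\ref{prop:clt}, $S$ is $N(0,V)$ given $V$. By~\eqref{eq:gram}, the matrices $\Gamma(k)$ are symmetric. Moreover, every block Hankel matrix $(\Gamma(j+k))_{0\le j,k\le n}$ is a limit of Gram matrices, and so is almost surely positive semidefinite. By Hamburger's theorem, almost surely and for all $c\in\R^d$, the sequence $c^\top\Gamma(k)c$ is the moment sequence of a positive measure on $\R$.

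Fatou's lemma and~\eqref{eq:gram} give $\E\,\Gamma_{jj}(2k)\le C(1-\delta_j)^{2k}$. By the Borel--Cantelli lemma, $\limsup_k\Gamma_{jj}(2k)^{1/(2k)}\le1-\delta_j$ almost surely. Since $c^\top\Gamma(2k)c\le d\sum_jc_j^2\Gamma_{jj}(2k)$, the measure associated with $c$ is supported on $\{|\lambda|\le1-\min_{j:c_j\ne0}\delta_j\}$.

Fatou's lemma also gives $\E\|V-\Gamma(0)-2\sum_{k=1}^n\Gamma(k)\|_F\le C(1-\delta)^n$. Hence
\[
V=\Gamma(0)+2\sum_{k\ge1}\Gamma(k)\succeq\tfrac\delta2\,\Gamma(0)\succ0\quad\text{almost surely}.
\]
The first inequality uses $(1+\lambda)/(1-\lambda)\ge\delta/2$ on the supports, and the second uses the assumption on $r_M(0)$.

By Skorokhod's representation we may take the convergence to be almost sure. The scales $a_j$ then converge to positive limits. Lemma~\ref{lem:proj} applies to each sequence $r_c$ used in $\hat\Sigma_{pw}$, and polarization gives $\hat\Sigma_{pw}\to V$. As $V\succ0$, we have $\hat\Sigma^{(\bd)}=\hat\Sigma_{pw}$ for large $M$. The studentized mean therefore converges to $V^{-1/2}S\sim N(0,I)$. Every subsequence has a further subsequence of this kind, which proves the theorem.
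\end{proof}

\section{Proof for Section \ref{sec:ex}}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $z^2=\chi^2_{1-\alpha,1}$ with $z>0$, and let $B$ be a standard Brownian motion. By the law of the iterated logarithm at time zero, there are $0<t_1<\dots<t_m\le\eta/3$ with
\[
\PP\{B_{t_j}>(z+1)\sqrt{t_j}\text{ for some }j\}>1-\eta/3.
\]
Put $n_j=\lfloor t_jM\rfloor$.

Divide time into independent cycles of length $M$. In each cycle, $g$ takes independent fair signs until the first $n_j$ at which their sum exceeds $(z+1)\sqrt{n_j}$, or until $n_m$ if this never happens. For the rest of the cycle $g=0$. The state records the position in the cycle, the running sum, whether the signs have stopped, and the current value of $g$. With a uniformly random phase, this is a stationary finite-state chain with a kernel $Q_0$ and law $\pi$, and $Q_0g=0$.

Let $Q=(1-M^{-2})Q_0+M^{-2}\pi$. This kernel is uniformly ergodic, has stationary law $\pi$, and satisfies $Qg=0$. The laws of $M$ steps under $Q$ and $Q_0$ differ by at most $1/M$ in total variation, so we may compute under $Q_0$. We have $\mu=0$ and $\Sigma=\int g^2d\pi\ge n_1/M$. Every window of length $M$ contains each position of the cycle once, so $[g^2]\ge n_1/M$.

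The $g(X_t)$ are bounded martingale differences. Hence $r_M(k)\to0$ in $L^2$ for $k\ne0$, and $r_M(0)=[g^2]+o_P(1)$. In the two batch estimators, the products of distinct terms form a martingale with variance $O(b/M)$, and the centering is negligible. For the momentLS estimator, apply Lemma~\ref{lem:proj} along subsequences, with a limiting measure concentrated at $0$. In all three cases $\hat\Sigma=[g^2]+o_P(1)$. This gives the lower bounds with $c=t_1/2$, for large $M$.

With probability at least $1-\eta/3$, the run starts at position $n_m$ of a cycle or later, counting from $0$. It then contains all the signs of the next cycle and no others. Given this, the multivariate CLT shows that $\sqrt M\hat\mu>(z+1)[g^2]^{1/2}$ with limiting probability at least $1-\eta/3$. So the interval misses $\mu$ with limiting probability at least $1-2\eta/3$.
\end{proof}

\end{document}
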